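\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ZFm}{\mathrm{ZF}^-}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\KPI}{\mathrm{KPI}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\res}{\mathord{\upharpoonright}}

\title{Initial self-embeddings of models of set theory\\ without dependent choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
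Enayat and McKenzie proved that a countable nonstandard model $\M$ of $\ZFm+\WO$
with dependent choice of every length is isomorphic to a proper transitive
submodel of itself exactly when its well-founded part $\WF(\M)$ is
\emph{c-bounded}, i.e., bounded in cardinality within $\M$, and exactly when
$\WF(\M)$ satisfies the powerset axiom. We show that both equivalences fail when
the hypothesis of dependent choice is dropped, and we prove the equivalences that
take their place. Our results answer the three questions posed in their paper.

\medskip\noindent\textbf{Theorem A.} \emph{There are countable $\omega$-standard
nonstandard models $\M_0\prec\M_1$ of $\ZFm+\WO$, with the same ordinals and the
same c-bounded well-founded part, such that the identity is the only initial
self-embedding of $\M_0$, whereas for every $n$ the model $\M_1$ has proper
initial self-embeddings with $\Sigma_n$-elementary image.}

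\medskip\noindent\textbf{Theorem B.} \emph{Let $\M$ be a countable nonstandard
model of $\ZFm$.}
\begin{itemize}
\item[(1)] \emph{$\WF(\M)$ satisfies the powerset axiom if and only if $\M$ has
an initial self-embedding whose image is included in a set of $\M$.}
\item[(2)] \emph{If $\M\models\WO$, then $\WF(\M)$ is c-bounded if and only if
some elementary extension of $\M$ with the same well-founded part has an initial
self-embedding other than the identity.}
\end{itemize}

\noindent\textbf{Theorem C.} \emph{Every countable $\omega$-nonstandard model of
$\KPI$ has a proper initial self-embedding.}
\end{abstract}

\tableofcontents

\section{Introduction}

Friedman \cite{Fri} discovered that a countable nonstandard model of ZF is always
isomorphic to a proper rank-initial segment of itself. Ressayre \cite{Res} and
Gorbow \cite{Gor} later gained control over the points that such an isomorphism
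fixes. Enayat and McKenzie \cite{EM} considered \emph{initial} self-embeddings,
whose image need only be transitive. They found that Friedman's theorem can fail
in the absence of the powerset axiom, and they traced the failure to the
well-founded part.\footnote{Results and questions of \cite{EM} are numbered as in
the arXiv version.}

\begin{theorem}[{\cite[Theorem 5.18]{EM}}]\label{EM}
For a countable nonstandard model $\M$ of $\ZFm+\WO+\forall\alpha\,\DC_\alpha$
the following are equivalent.
\begin{itemize}
\item[\rm(I)] $\WF(\M)$ is c-bounded in $\M$.
\item[\rm(II)] $\WF(\M)$ satisfies the powerset axiom.
\item[\rm(III)] Given $n\in\omega$ and $a\in M$, some proper initial
self-embedding $j$ of $\M$ has $a$ in its range and satisfies $j[\M]\prec_n\M$.
\end{itemize}
\end{theorem}

The implications (II)$\Rightarrow$(III)$\Rightarrow$(I) do not use dependent
choice. Question 6.3 of \cite{EM} asks whether a countable model of $\ZFm+\WO$
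can satisfy (I) and yet have no proper initial self-embedding. The example in
\cite[Theorem 4.6]{EM} does not decide this, since all of its sets are countable
and (I) fails in it.

Theorem A, our main result, gives a positive answer. It shows that neither
implication reverses over $\ZFm+\WO$. It also rules out every other criterion for
self-embeddability that refers only to the well-founded part, the ordinals and
the first-order theory of a model. Its full form is Theorem \ref{main}, by which
\emph{every} countable $\omega$-standard nonstandard model of ZFC extends to such
a pair $\M_0\prec\M_1$. The pair can be made to satisfy $\DC_\lambda$ for the
cardinality $\lambda$ of any one infinite well-founded set of the ground model.
This is sharp: having $\DC_\lambda$ for the cardinalities of all well-founded
sets restores Theorem \ref{EM} (Corollary \ref{sharp}).

Theorem B identifies what (I) and (II) each say about embeddings when dependent
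choice is not assumed. Part (1) is a case of Theorem \ref{pointwise}, which
extends Theorem \ref{EM} by determining the sets that can be fixed pointwise;
this settles Question 6.1 of \cite{EM}. Part (2) is Theorem \ref{extension}, and
by Theorem A the passage to an elementary extension cannot be omitted from it.
Theorem C, a case of Theorem \ref{kpi}, answers Question 6.2 of \cite{EM}. It was
known under the additional assumption of $\Sigma_1$-Separation or of
$\Pi_2$-Foundation \cite[Corollaries 5.8 and 5.14]{EM}.

The models of Theorem A are directed unions of forcing extensions. This way of
producing models of $\ZFm$ is due to Zarach \cite{Zar}, and was developed by
Gitman and Matthews \cite{GM} in their study of failures of dependent choice.
Generic objects arranged along a tree were used to refute dependent choice by
S.~Friedman, Gitman and Kanovei \cite{FGK}. Our forcing is a product of term
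forcings in the style of Laver, and Lemma \ref{detect} is related to the
approximation arguments of Mitchell \cite{Mit} and Hamkins \cite{Ham}. The new
ingredient is a ranked forest whose ranks are respected by initial embeddings,
although no single formula can tell large ranks apart. The embeddings of Section
\ref{construct} come from Friedman's back-and-forth method, as adapted in
\cite[Theorem 5.3]{EM}. Theorem B(2) uses Morley's method \cite{Mor} with
nonstandard ordinals; compare \cite{McK}.

\section{Preliminaries}

We keep the notation of \cite{EM}. For $a\in M$ we write $a^*$ for
$\{x\in M: \M\models x\in a\}$. The theory $\KPI$ consists of Extensionality,
Emptyset, Pair, Union, Infinity, transitive containment, $\Delta_0$-Separation,
$\Delta_0$-Collection and $\Pi_1$-Foundation. Adding the full scheme of
Collection gives $\ZFm$. The axiom $\WO$ says that all sets are well-orderable.
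The scheme $\DC_\alpha$, written $\Pi^1_\infty\text{-}\DC_\alpha$ in \cite{EM},
says for each formula $\phi$ with parameters: if for every sequence $g$ of length
less than $\alpha$ there is $y$ with $\phi(g,y)$, then there is a sequence $f$ of
length $\alpha$ with $\phi(f\res\beta,f(\beta))$ for all $\beta<\alpha$.

The following facts are recorded in \cite[Section 2]{EM}. In
$\KPI+\Pi_n$-Collection one has $\Sigma_{n+1}$-Collection, the $\Sigma_{n+1}$
formulae are closed under bounded quantification up to equivalence, and there is
a $\Sigma_{n+1}$ satisfaction predicate for them. Moreover, full Collection yields
full Separation and Foundation already in the presence of the basic axioms of
$\KPI$ and Foundation for sets. The same holds with an extra predicate in the
language, provided it is allowed in the schemes.

An ordinal of $\M$ is \emph{standard} if it belongs to $\WF(\M)$. An element of
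$\M$ lies in $\WF(\M)$ just in case its rank is standard. The standard ordinals
do not form a set of $\M$, so a set of ordinals of $\M$ that contains all of them
has a nonstandard member. We refer to this as \emph{overspill}.

An embedding $j:\M\to\M$ is \emph{initial} if $j(x)^*=j[x^*]$ for all $x\in M$.
Such an embedding preserves $\Delta_0$ formulae. It is \emph{proper} if it is not
onto, and \emph{bounded} if its range is included in $B^*$ for some $B\in M$.
Bounded embeddings are proper.

Forcing over countable models, well-founded or not, is treated as usual. If
$Z\in\K[G]$ is a subset of a set in $\K$, then $\K[Z]$ denotes the generic
extension of $\K$ by the complete subalgebra generated by a name for $Z$
\cite[Chapter 15]{Jec}. The Boolean completions we need will always exist.

\begin{fact}\label{forcing}
Let $\K\models\ZFm+\WO$, let $\mu$ be regular and uncountable in $\K$, and let
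$G$ be generic over $\K$ for a poset of size less than $\mu$.
\begin{itemize}
\item[\rm(a)] If $G'$ is generic over $\K[G]$ for a poset that is ${<}\mu$-closed
in $\K$, and $Z\in\K[G]$ is as above, then every sequence of ordinals of length
less than $\mu$ in $\K[Z][G']$ belongs to $\K[Z]$.
\item[\rm(b)] Every $z:\mu\to2$ in $\K[G]$ is constant on an unbounded subset of
$\mu$ belonging to $\K$. If all proper initial segments of $z$ are in $\K$, then
so is $z$.
\end{itemize}
\end{fact}

Part (a) is Easton's lemma \cite[Lemma 15.19]{Jec}, applied to a subalgebra. For
(b), a single condition in $G$ decides $z(\zeta)$, respectively $z\res\zeta$, for
unboundedly many $\zeta$. We also use the fact that a set of ordinals common to
two mutually generic extensions belongs to the ground model.

\section{The well-founded part}

We first examine what an initial self-embedding is obliged to fix.

\begin{definition}
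Given an initial self-embedding $j$ of $\M$, call $x\in M$ \textbf{frozen} if $j$
fixes every member of $x^*$. Note that then $j(x)=x$.
\end{definition}

\begin{lemma}\label{frozen}
Let $j$ be an initial self-embedding of $\M\models\ZFm$.
\begin{itemize}
\item[\rm(a)] A set whose members are all frozen is frozen. In particular, every
element of $\WF(\M)$ is frozen, as is every set of subsets of a frozen set.
\item[\rm(b)] A transitive set that injects into a frozen set is frozen.
\item[\rm(c)] If $\M\models\WO$ and all ordinals are frozen, then $j$ is the
identity.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate, by external $\in$-induction in the case of $\WF(\M)$. For
(b), take $f\in M$ mapping $\langle x,R\rangle$ isomorphically onto the given
transitive set, where $x$ is frozen. Since $j$ preserves pairs, $R$ is frozen
too. Hence $j(f)$ also maps $\langle x,R\rangle$ isomorphically onto a transitive
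set, and uniqueness of the Mostowski collapse in $\M$ gives $j(f)=f$. Thus
$j(f(y))=f(y)$ for $y\in x^*$. For (c), apply (b) to $\TC(\{x\})$.
\end{proof}

Put $P_0(b)=b$ and $P_{\alpha+1}(b)=P_\alpha(b)\cup\mathcal P(P_\alpha(b))$,
taking unions at limits. We say that $P_\alpha(b)$ \emph{exists} if the sequence
of these sets up to and including $\alpha$ does. Note that
$P_\alpha(\emptyset)=V_\alpha$.

\begin{lemma}\label{necessary}
Let $j$ be an initial self-embedding of $\M\models\ZFm$ and let $b$ be frozen.
Suppose that $P_\alpha(b)$ fails to exist for some standard $\alpha$. Then $j$ is
not bounded. If also $\M\models\WO+\forall\alpha\,\DC_\alpha$, then $j$ is the
identity.
\end{lemma}

\begin{proof}
By Replacement the least such $\alpha$ is a successor $\beta+1$. The set
$x=P_\beta(b)$ has no powerset, and it is frozen by external induction on
$\beta$. All subsets of $x$ are fixed by $j$, so Separation shows that no set
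includes the range of $j$. Given an ordinal $\kappa$, the scheme $\DC_\kappa$
provides a $\kappa$-sequence of distinct subsets of $x$, which makes $\kappa$
frozen. Now apply Lemma \ref{frozen}(c).
\end{proof}

For the rest of this section $\M$ is a nonstandard model of $\ZFm+\WO$. Call
$x\in M$ \emph{small} if $\M$ has an injection of $x$ into a member of $\WF(\M)$,
and \emph{large} otherwise. Thus $\WF(\M)$ is c-bounded exactly when there is a
large set. A set of subsets of a small set is small. Let $\kappa(\alpha)$ be the
least ordinal, if there is one, that injects into no set of rank at most $\alpha$.

\begin{lemma}\label{kappa}
$\WF(\M)$ is c-bounded if and only if $\kappa(\alpha)$ exists for all standard
$\alpha$. Whenever $\kappa(\alpha)$ exists, it is small if and only if $\alpha$
is standard.
\end{lemma}

\begin{proof}
If $\alpha$ is nonstandard, then $\kappa(\alpha)$ is clearly large. The first
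assertion follows by overspill. Let $\alpha$ be standard. Using Collection and
$\WO$, choose for each $\beta<\kappa(\alpha)$ a pair $\langle x,R\rangle$, where
$x$ has rank at most $\alpha$ and $R$ well-orders $x$ in type $\beta$. These
pairs form a set of standard rank into which $\kappa(\alpha)$ injects.
\end{proof}

\begin{lemma}\label{partition}
Let $X\in M$ be a large set of ordinals and let $f\in M$ be a function on
$[X]^n$, with $n\geq1$ standard. There is a large $X'\subseteq X$ in $\M$ such
that on $[X']^n$ either $f$ is constant, or the ranks of all values of $f$ are at
least some fixed nonstandard ordinal.
\end{lemma}

\begin{proof}
Let $f_\alpha$ be the result of replacing each value of $f$ of rank at least
$\alpha$ by $\alpha$. By overspill and Lemma \ref{kappa}, it suffices to find,
for each standard $\alpha$, a subset of $X$ of order type at least
$\kappa(\alpha)$ that is homogeneous for $f_\alpha$. The range of $f_\alpha$ lies
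in $\WF(\M)$. If $\M$ is $\omega$-nonstandard, the finite Ramsey theorem applies.

Otherwise take a small infinite cardinal $\nu\geq\kappa(\alpha)$ such that
$f_\alpha$ can be regarded as a colouring with values in $\nu$. Code $X$ and this
colouring by a set of ordinals $A$. In $\M$, the inner model $L[A]$ satisfies
$\ZFm$ and has a definable set-like well-ordering. If $\theta$ is a small
ordinal, then $\mathcal P(\theta)\cap L[A]$ is a set, since otherwise every
ordinal would inject into a set of subsets of $\theta$ and be small. This set is
small and belongs to $L[A]$. Hence $\beth_n(\nu)$ exists in $L[A]$ and is small,
so it is less than the order type of $X$. The Erd\H{o}s--Rado theorem
$\beth_{n-1}(\nu)^+\to(\nu^+)^n_\nu$, whose proof needs no further powersets, now
gives the required set in $L[A]$.
\end{proof}

\section{Obstructing initial self-embeddings}\label{obstruct}

In this section we build the models $\M_0\prec\M_1$ and show that the identity is
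the only initial self-embedding of $\M_0$. Two kinds of ground model are treated
together; the second makes Theorem A provable in ZFC alone. Let $T$ be the theory
$\ZFm+V=L$ together with the statement that $\aleph_{\omega_1+\omega}$ is the
largest cardinal and that each smaller infinite cardinal $\kappa$ has a powerset,
of size $\kappa^+$.

\begin{definition}
A \textbf{ground} is a countable $\omega$-standard model $\N$ such that either
$\N\models\mathrm{ZFC}$, in which case $\Omega$ denotes $\mathrm{Ord}^\N$, or
$\N\models T$, in which case $\Omega$ denotes $\omega_1^\N$; and such that some
ordinal below $\Omega$ is nonstandard.
\end{definition}

\begin{lemma}\label{ground}
There is a ground.
\end{lemma}

\begin{proof}
The theory $T$ holds in $H(\aleph_{\omega_1+\omega+1})^L$, so it has countable
$\omega$-standard models. Consider the indices of recursive linear orders that
are isomorphic to an ordinal in some such model. They form a $\Sigma^1_1$ set
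that includes the indices of all recursive well-orders. As the latter set is not
$\Sigma^1_1$, one of these linear orders is ill-founded.
\end{proof}

Fix a ground $\N$, and let $\lambda$ be the cardinality in $\N$ of an infinite
member of $\WF(\N)$. The next two definitions are made in $\N$. Put
\[
\Lambda=\lambda^+,\qquad \mu_0=\lambda^{++},\qquad
\mu_\xi=\bigl(2^{\sup_{\zeta<\xi}\mu_\zeta}\bigr)^+\quad(0<\xi<\Omega).
\]

\begin{definition}
A \textbf{profile} is a function $\rho:\Lambda\to\omega+1$ that is constant on a
final segment of $\Lambda$. Its eventual value is $d(\rho)$. A \textbf{label} is
a pair $(k,l)$ with $1\leq k<\omega$ and $l<\Lambda$. A \textbf{root} is a triple
$(\alpha,\beta,n)$, where $0<\alpha<\Omega$ is a limit ordinal,
$\beta<\mu_\alpha$ and $n<\omega$. A \textbf{node} of depth $k$ is a sequence
\[
s=\langle r,(l_1,\rho_1,m_1),\dots,(l_k,\rho_k,m_k)\rangle
\]
in which $r$ is a root, $l_i,m_i<\Lambda$, each $\rho_i$ is a profile, and
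\begin{equation}\label{legal}
d(\rho_{i+1})<\rho_i(l_{i+1})\qquad(1\leq i<k).
\end{equation}
Roots are identified with nodes of depth $0$. The first entry $\alpha$ of $r$ is
the \textbf{block} of $s$. If $k\geq1$, we put $\rho_s=\rho_k$ and
$d(s)=d(\rho_k)$. The set $D(s)$ consists of the nodes that are initial segments
of $s$, including $s$, and the labels $(1,l_1),\dots,(k,l_k)$.
\end{definition}

Thus $d$ decreases from a node to its child whenever the child's label is
sufficiently large. The entries $m_i$ only serve to provide many copies of each
node.

\begin{definition}
The \textbf{coordinates} are the labels, the nodes, and a further object $\hat s$
for each node $s$. Labels have \textbf{level} $0$. If $s$ has block $\alpha$ and
depth $k$, then $s$ has level $\alpha+2k+1$ and $\hat s$ has level $\alpha+2k+2$.
For a label or node $i$ of level $\xi$, let $\Q_i=2^{<\mu_\xi}$. Let
$\mathbb B_s$ be the regular open algebra of $\prod_{i\in D(s)}\Q_i$, and let
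$\Q_{\hat s}=(\mathbb B_s)^{<\mu_\xi}$, where $\xi$ is the level of $\hat s$. All
these posets are ordered by extension of sequences. Let $\Q$ be their product,
with arbitrary sets as supports.
\end{definition}

We write $\Q_A$ for the subproduct over a set $A$ of coordinates, and $\Q_{<\xi}$
for the subproduct over the levels below $\xi$. There are $2^\lambda$ profiles,
so there are fewer than $\mu_\xi$ coordinates of level $\xi$. By induction on
$\xi$, we have $|\Q_{<\xi}|<\mu_\xi$, and each factor of level $\xi$ has size at
most $2^{\mu_\xi}$. The product over the levels $\geq\xi$ is ${<}\mu_\xi$-closed.

Let $H$ be $\Q$-generic over $\N$, with restrictions $H_A$ and $H_{<\xi}$. If
$\N\models\mathrm{ZFC}$, the factorisations just described allow Easton's
argument \cite[Chapter 15]{Jec} to be applied: the forcing theorem holds, and
$\N[H]$ satisfies ZFC with predicates for $N$ and $H$. If $\N\models T$, then
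$\Q$ is a set, and $\N[H]$ satisfies $\ZFm+V=L[H]$. In both cases $\N[H]$
satisfies the dependent choice schemes in the expanded language. By Fact
\ref{forcing}(a), each $\mu_\xi$ remains regular, and no new sequences of
ordinals of length less than $\mu_0$ are added.

For a label or node $i$ of level $\xi$, the generic gives a function
$c_i:\mu_\xi\to2$. For $\hat s$ of level $\xi$, it gives
$h_s:\mu_\xi\to\mathbb B_s$. Let $U_s$ be the generic ultrafilter on
$\mathbb B_s$ determined by $\langle c_i:i\in D(s)\rangle$, and define
$w_s:\mu_\xi\to2$ by
\[
w_s(\zeta)=1\iff h_s(\zeta)\in U_s .
\]
Our models are generated by the functions $c_i$ and $w_s$, rather than by the
$h_s$.

\begin{definition}
A \textbf{frame} is a set $F\in N$ of labels and nodes such that
$D(s)\subseteq F$ for every node $s\in F$, and such that $F$ has a
\textbf{bound}. By this we mean an $\eta<\Lambda$ such that all the ordinals
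$l,m$ occurring in $F$ are below $\eta$, and all profiles occurring in $F$ are
constant on $\Lambda\setminus\eta$. Put $\bar F=F\cup\{\hat s:s\in F\}$. Let
$Y_F$ code the families $\langle c_i:i\in F\rangle$ and
$\langle w_s:s\in F\rangle$, and let $\N_F=\N[Y_F]$. An \textbf{$F$-name} is a
$\Q_{\bar F}$-name forced to denote an element of $\N_F$.

Outside $\N$, enumerate its ordinals as $\langle\beta_n:n\in\omega\rangle$. A
root $(\alpha,\beta,n)$ is \textbf{special} if $\alpha$ is nonstandard and
$\beta=\beta_n$. A frame $F$ is \textbf{tame} if there is $K\in\omega$ such that
$d(s)\leq K$ for all nodes $s\in F$ of depth $1$ whose root is special. Finally,
\[
\M_1=\bigcup\{\N_F: F\text{ is a frame}\},\qquad
\M_0=\bigcup\{\N_F: F\text{ is a tame frame}\}.
\]
\end{definition}

Both unions are directed. The models $\N\subseteq\M_0\subseteq\M_1$ are
transitive in $\N[H]$ and have the same ordinals. The class $M_1$ is definable in
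$\langle\N[H],N,H\rangle$. Every element of $\N_F$ has an $F$-name. Also, any
subset of $\N_F$ in $\N[H]$ is included in an element of $\N_F$, namely a level
of its cumulative hierarchy or of $L[Y_F]$, according to the kind of ground.

Call a formula \emph{invariant} if it is built from $\in$, $=$ and the relation
``$E$ is a frame and $x\in\N_E$''. Relativisations to $\M_1$ are invariant.

\begin{lemma}\label{homog}
Let $\psi$ be invariant and let $\vec\tau$ be $F$-names. If
$p\Vdash\psi(\vec\tau)$, then $p\res\bar F\Vdash\psi(\vec\tau)$.
\end{lemma}

\begin{proof}
Let $H$ be any generic containing $p\res\bar F$. Choose $q\in H$ such that $q(i)$
is at least as long as $p(i)$ at every coordinate. We write $+$ for addition
modulo $2$ and for symmetric difference.

For a label or node $i$, let $u_i=p(i)+q(i)$ on the domain of $p(i)$, and $u_i=0$
elsewhere. Translation by $u_i$ is an automorphism of $\Q_i$, and these
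translations induce automorphisms $\sigma_s$ of the algebras $\mathbb B_s$. Let
$v_s(\zeta)=p(\hat s)(\zeta)+\sigma_s(q(\hat s)(\zeta))$ on the domain of
$p(\hat s)$, and $v_s(\zeta)=0$ elsewhere. Define an automorphism $\sigma$ of
$\Q$ by
\[
(\sigma t)(i)(\zeta)=t(i)(\zeta)+u_i(\zeta),\qquad
(\sigma t)(\hat s)(\zeta)=\sigma_s(t(\hat s)(\zeta))+v_s(\zeta).
\]
Then $\sigma q$ extends $p$, and $\sigma$ is the identity on $\Q_{\bar F}$. Use
primes for the objects computed from $H'=\sigma[H]$. We have $c_i'=c_i+u_i$ and
$U_s'=\sigma_s[U_s]$. Therefore $w'_s(\zeta)\neq w_s(\zeta)$ exactly when
$v_s(\zeta)\in U'_s$. For every frame $E$, each of $Y_E$ and $Y'_E$ can thus be
computed from the other and a parameter in $\N$. So $H$ and $H'$ give the same
extension, the same models $\N_E$ and the same values to $\vec\tau$. Since
$p\in H'$, the statement $\psi(\vec\tau)$ holds in $\N[H]$.
\end{proof}

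\begin{lemma}\label{axioms}
$\M_1\models\ZFm+\WO+\DC_\lambda$.
\end{lemma}

\begin{proof}
The basic axioms, $\Delta_0$-Separation, Foundation for sets and $\WO$ pass to
the directed union. For $\ZFm$ it therefore suffices to verify Collection. Let
$F(\delta,\eta)$ be the largest frame with bound $\eta$ all of whose blocks are
below $\delta$.

Suppose that $\M_1\models(\forall x\in a)\exists y\,\phi(x,y,b)$. By Collection
in $\N[H]$ there are $\delta$ and $\eta_0$ such that $a,b\in\N_F$, where
$F=F(\delta,\eta_0)$, and every $x\in a$ has a witness in $\N_{F(\delta,\eta)}$
for some $\eta<\Lambda$. Put $\eta_1=\eta_0+\lambda$. We claim that
$\eta=\eta_1$ always suffices.

Let $x\in a$ and choose $F$-names $\dot x,\dot b$. Take $\eta\geq\eta_1$ and
$p\in H$ forcing that $\N_{F(\delta,\eta)}$ contains some $y$ with
$\phi^{\M_1}(\dot x,y,\dot b)$. In $\N$, take a permutation $f$ of $\Lambda$ that
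is the identity on $\eta_0$ and maps $\eta$ onto $\eta_1$. Let it act on labels
and on the entries of nodes by
\[
(k,l)\mapsto(k,f(l)),\qquad (l,\rho,m)\mapsto(f(l),\rho\circ f^{-1},f(m)).
\]
The bounded subsets of $\Lambda$ are those of size at most $\lambda$, so this
action preserves $d$, condition \eqref{legal} and the class of frames. It induces
an automorphism of $\Q$ that fixes $\Q_{\bar F}$ pointwise, preserves the name of
$\M_1$, and sends the name of $\N_{F(\delta,\eta)}$ to that of
$\N_{F(\delta,\eta_1)}$. Hence $fp$ forces that $\N_{F(\delta,\eta_1)}$ contains
a witness. As $(fp)\res\bar F=p\res\bar F\in H$, the claim follows from Lemma
\ref{homog}. Now collect witnesses from $\N_{F(\delta,\eta_1)}$ in $\N[H]$, and
include them in an element of $\N_{F(\delta,\eta_1)}$. This proves Collection.

Next consider a $\lambda$-sequence in $\N[H]$ of elements of $\M_1$. Since
$\Lambda$ is still regular, its terms lie in a single $\N_F$, and hence in a set
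that is well-ordered in $\N_F$. The sequence is then coded by a
$\lambda$-sequence of ordinals, which belongs to $\N$. So $\M_1$ is closed under
$\lambda$-sequences in $\N[H]$, and it inherits $\DC_\lambda$.
\end{proof}

We now show that a formula of given complexity sees the profiles only up to a
finite height.

\begin{definition}
A \textbf{$k$-isomorphism} is a bijection $\pi:F\to F'$ in $\N$ between frames
that fixes all labels and roots, preserves the tree order and the depth of nodes,
preserves the ordinal $l$ in the last entry of each node, and satisfies
\[
\min(\rho_{\pi s}(l),k)=\min(\rho_s(l),k)
\]
for all $l<\Lambda$ and all nodes $s\in F$ of positive depth.
\end{definition}

Such a map preserves levels and satisfies $D(\pi s)=\pi[D(s)]$. It therefore
induces an isomorphism $\Q_{\bar F}\to\Q_{\bar F'}$, also written $\pi$, that
carries the $F$-names onto the $F'$-names.

\begin{lemma}\label{extend}
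Let $\pi:F\to F'$ be a $(k+1)$-isomorphism and let $E\supseteq F$ be a frame.
Then $\pi$ extends to a $k$-isomorphism $E\to E'$ such that $d(s)\leq k$ for all
nodes $s\in E'\setminus F'$ of positive depth.
\end{lemma}

\begin{proof}
Let $\eta$ be a bound for both $E$ and $F'$, and fix an injection
$e:\eta\times(\omega+1)\to\Lambda\setminus\eta$. Send new labels and roots to
themselves. For a new node $s=t^\frown(l,\rho,m)$, define by recursion on depth
\[
\pi s=(\pi t)^\frown(l,\rho',e(m,d(\rho))),
\]
where $\rho'$ agrees with $\rho$ below $\eta$ and equals $\min(d(\rho),k)$ from
$\eta$ on. We check \eqref{legal} when $t$ has positive depth. If $t\notin F$,
then $l<\eta$ gives $\rho_{\pi t}(l)=\rho_t(l)>d(\rho)\geq d(\rho')$. If
$t\in F$, then
\[
\rho_{\pi t}(l)\geq\min(\rho_t(l),k+1)>\min(d(\rho),k)=d(\rho').
\]
The last entry of $\pi s$ determines that of $s$, and $\pi s\notin F'$ because
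$e$ takes no value below $\eta$. So the extended map is injective. Its range is a
frame, since the range of $e$ is bounded, and $\min(\rho',k)=\min(\rho,k)$.
\end{proof}

\begin{lemma}\label{transfer}
Let $\phi$ have quantifier rank at most $k$, let $\pi:F\to F'$ be a
$k$-isomorphism, let $p\in\Q_{\bar F}$, and let $\vec\tau$ be $F$-names. Then
$p\Vdash\phi^{\M_1}(\vec\tau)$ if and only if
$\pi p\Vdash\phi^{\M_1}(\pi\vec\tau)$.
\end{lemma}

\begin{proof}
We use induction on $\phi$. Atomic formulae and conjunctions are immediate. By
Lemma \ref{homog}, $p$ forces $\neg\phi^{\M_1}(\vec\tau)$ exactly when no
extension of $p$ \emph{within $\Q_{\bar F}$} forces $\phi^{\M_1}(\vec\tau)$. This
gives the case of negation. Finally, $p$ forces
$(\forall y\,\psi)^{\M_1}(\vec\tau)$ exactly when it forces
$\psi^{\M_1}(\upsilon,\vec\tau)$ for every frame $E\supseteq F$ and every
$E$-name $\upsilon$. By Lemma \ref{extend}, $\pi$ extends to a
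$(k-1)$-isomorphism on any such $E$, and the same applies to $\pi^{-1}$. So the
induction hypothesis gives both directions.
\end{proof}

\begin{theorem}\label{elementary}
$\M_0\prec\M_1$.
\end{theorem}

\begin{proof}
We apply the Tarski--Vaught test. Suppose that $\M_1\models\phi(y,a)$, where
$a\in\N_F$ for a tame $F$, and $y\in\N_E$ for a frame $E\supseteq F$. Let $k$ be
the quantifier rank of $\phi$. Choose an $F$-name $\dot a$, an $E$-name $\dot y$
and, by Lemma \ref{homog}, a condition $p\in H_{\bar E}$ forcing
$\phi^{\M_1}(\dot y,\dot a)$. Use Lemma \ref{extend} to extend the identity on
$F$ to a $k$-isomorphism $\pi:E\to E'$. Then $E'$ is tame. By Lemma
\ref{transfer}, $\pi p$ forces that some $y'\in\N_{E'}$ satisfies
$\phi^{\M_1}(y',\dot a)$. Since $(\pi p)\res\bar F=p\res\bar F\in H$, Lemma
\ref{homog} shows that this is true. Such a $y'$ belongs to $\M_0$.
\end{proof}

\begin{lemma}\label{samewf}
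In $\N[H]$, the set $V_\gamma$ exists for every $\gamma<\Omega$. Moreover,
$\WF(\M_0)=\WF(\M_1)$, and this structure is c-bounded in both models.
\end{lemma}

\begin{proof}
Every subset of $\mu_\xi$ in $\N[H]$ lies in $\N[H_{<\xi+1}]$, by Fact
\ref{forcing}(a). Counting names shows that $\mathcal P(\mu_\xi)$ exists and has
size at most $\mu_{\xi+2}$. By induction, $V_\gamma$ exists and has size at most
$\mu_{2\cdot\gamma}$. Hence $\mu_\delta$ is large in both models for any
nonstandard $\delta<\Omega$.

Let $x\in\N_F$ have rank less than a standard $\gamma$, and put
$\alpha=2\cdot\gamma+\omega$, which is standard. In $\N_F$, the set $\TC(\{x\})$
is coded by a relation on an ordinal below $\mu_\alpha$. Let $F^-$ consist of the
labels of $F$ and its nodes with blocks below $\alpha$. This frame is tame, as it
has no special roots. We can compute $Y_F$ from $Y_{F^-}$ and the part of
$H_{\bar F}$ on levels $\geq\alpha$. By Fact \ref{forcing}(a), the code lies in
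$\N_{F^-}$, and so does $x$.
\end{proof}

The next two lemmas recover information about the forest from properties of
binary sequences that initial embeddings preserve.

\begin{lemma}\label{locate}
Let $\xi=\alpha+2k+1$, with $\alpha$ a block. Suppose that $z:\mu_\xi\to2$ is in
$\N_F$ and that all its proper initial segments are in $\N$. Then $z\in\N[H_A]$,
where $A$ is the set of nodes in $F$ of block $\alpha$ and depth $k$.
\end{lemma}

\begin{proof}
By Fact \ref{forcing}(a), $z$ belongs to the extension by the coordinates of
$\bar F$ of level at most $\xi$. This is an extension of $\N[H_A]$ by a poset of
size less than $\mu_\xi$, so Fact \ref{forcing}(b) applies.
\end{proof}

\begin{lemma}\label{detect}
Let $\xi=\alpha+2k+2$, with $\alpha$ a block, and let $A\in N$ consist of labels
and of nodes of block $\alpha$ and depth at most $k$. Suppose that
$z:\mu_\xi\to2$ is in $\M_1$, that all its proper initial segments are in
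$\N[H_A]$, and that $z$ is constant on no unbounded subset of $\mu_\xi$ in $\N$.
Then $D(s)\subseteq A$ for some node $s$ of block $\alpha$ and depth $k$.
\end{lemma}

\begin{proof}
Suppose not. Throughout the proof $s$ ranges over the nodes of block $\alpha$ and
depth $k$. Put $g=H_{<\xi}$, $h=\langle h_s\rangle_s$ and
$w=\langle w_s\rangle_s$. Every $Y_F$ can be computed from $g$, $w$ and the part
of $H_{\bar F}$ above level $\xi$. So $z\in\N[g,w]$ by Fact \ref{forcing}(a).
Choose a $\Q_{<\xi+1}$-name $\tau$ for $z$ that is forced to denote an element of
$\N[\dot g,\dot w]$.

Let $R$ be the set of coordinates of level below $\xi$ that are not in $A$, and
let $\K=\N[H_A][h]$. Then $\N[g][h]=\K[H_R]$, so $z\in\K$ by Fact
\ref{forcing}(b). Choose $p\in H_R$ that forces, over $\K$, that the value of
$\tau$ is $\check z$.

Consider the levels $\zeta=0,\alpha+1,\alpha+3,\dots,\alpha+2k+1$. Each has fewer
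than $\mu_\zeta$ coordinates. By density there is
$\varepsilon_\zeta<\mu_\zeta$ such that $c_i(\varepsilon_\zeta)=0$ for
\emph{every} $i$ of level $\zeta$, and $\varepsilon_\zeta$ is outside the domains
of the corresponding $p(i)$. Obtain $g'$ from $g$ by changing
$c_i(\varepsilon_\zeta)$ to $1$ for all $i\notin A$ on these levels. The change
is made by an automorphism in $\N$ that fixes $p$ and $\Q_A$. Hence
$\N[g']=\N[g]$, and the value of $\tau$ under $g'\times h$ is again $z$.
Consequently $z\in\N[g,w']$, where $w'$ is computed from $h$ and the ultrafilters
$U'_s$ given by $g'$.

Let $C_s\in\mathbb B_s$ be the event that each coordinate $i\in D(s)$ takes the
value $0$ at $\varepsilon_\zeta$, where $\zeta$ is the level of $i$. The family
of these events is in $\N$. We have $C_s\in U_s$, and $\neg C_s\in U'_s$ because
$D(s)\not\subseteq A$. Define
\[
h^0_s(\iota)=h_s(\iota)\wedge C_s,\qquad h^1_s(\iota)=h_s(\iota)\wedge\neg C_s .
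\]
Splitting conditions in this way maps the forcing at level $\xi$ isomorphically
onto a dense subset of a product of two posets, namely onto the pairs whose
lengths agree at each $s$. So $h^0$ and $h^1$ are mutually generic over $\N[g]$.
Now $w\in\N[g][h^0]$ and $w'\in\N[g][h^1]$. It follows that $z\in\N[g]$, which
contradicts the first assertion of Fact \ref{forcing}(b).
\end{proof}

\begin{theorem}\label{rigid}
The identity is the only initial self-embedding of $\M_0$.
\end{theorem}

\begin{proof}
Let $j$ be an initial self-embedding of $\M_0$, and let $J$ be the set of
$\xi<\Omega$ such that $\mu_\xi$ is frozen. This is an initial segment of
$\Omega$. By Lemma \ref{frozen}, $\lambda$ is frozen, and if an infinite cardinal
$\kappa$ of $\N$ is frozen, then so are $(\kappa^+)^\N$ and $(2^\kappa)^\N$
whenever they exist. Hence
\begin{equation}\label{inductive}
\xi\in J\ \text{ whenever $\xi<\Omega$ and every $\zeta<\xi$ is in $J$}.
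\end{equation}
So $J$ contains the standard ordinals, and is closed under
$\alpha\mapsto\alpha+\omega+1$. If $J$ is all of $\Omega$, then every ordinal is
frozen. (For a ground satisfying $T$, pass from $\aleph_{\omega_1}$ to the
largest cardinal $\aleph_{\omega_1+\omega}$ by the same closure properties.) In
that case $j$ is the identity. Suppose, then, that there is a limit ordinal
$\delta<\Omega$ outside $J$.

\medskip\noindent\textbf{Step 1: a block outside $J$ is the image of a block.}
For each block $\alpha$, let $X_\alpha$ be the set of elements of $\N$ of
hereditary cardinality less than $\mu_{\alpha+\omega}$ in $\N$, and put
\[
a_\alpha=\bigl\langle X_\alpha,\ \langle\mu_{\alpha+k}:k<\omega\rangle,\
\langle c_{(\alpha,\beta,n)}:\beta<\mu_\alpha,\ n<\omega\rangle\bigr\rangle .
\]
The sequence $a$ of the $a_\alpha$ for blocks $\alpha<\delta$ belongs to $\M_0$,
because any set of roots in $\N$ is a tame frame. In $\M_0$, the set
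$\TC(\{a_\alpha\})$ injects into $\mu_{\alpha+\omega+1}$. So for blocks
$\alpha\in J$ we have $j(\alpha)=\alpha$ and $j(a_\alpha)=a_\alpha$, whence
$j(a)(\alpha)=a_\alpha$.

In $\M_0$, let $\theta$ be the least block below $\delta$ at which $j(a)$ is
undefined or differs from $a$, and let $\theta=\delta$ if there is none. Then
$\theta\notin J$. By \eqref{inductive} some ordinal below $\theta$ is outside
$J$. Removing its finite part gives a block $\alpha'<\theta$ outside $J$. In
particular $\alpha'$ is nonstandard. Since $j$ is initial and $\alpha'$ is in the
domain of $j(a)$, we have $\alpha'=j(\alpha)$ for some block $\alpha<\delta$.
Then $j(a_\alpha)=a_{\alpha'}$, that is,
\begin{equation}\label{match}
j(X_\alpha)=X_{\alpha'},\qquad j(\mu_{\alpha+k})=\mu_{\alpha'+k},\qquad
j(c_{(\alpha,\beta,n)})=c_{(\alpha',j(\beta),n)} .
\end{equation}
As $\mu_{\alpha'}=j(\mu_\alpha)$ is not frozen, there is $\beta<\mu_\alpha$ with
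$j(\beta)\neq\beta$. Choose $n$ such that $j(\beta)=\beta_n$. The root
$r=(\alpha,\beta,n)$ is not special, whereas $r'=(\alpha',\beta_n,n)$ is special,
and $j(c_r)=c_{r'}$.

\medskip\noindent\textbf{Step 2: what $j$ preserves.}
Let $s$ be a node of depth $k$ with root $r$. The frame $D(s)$ is tame, so $w_s$
and the $c_i$ for $i\in D(s)$ are in $\M_0$. List these $c_i$ as
$x_0,\dots,x_{2k}$, and put $\mu=\mu_{\alpha+2k+2}$. The following statements
hold.
\begin{itemize}
\item[(P1)] $c_s$ maps $\mu_{\alpha+2k+1}$ to $2$, and its proper initial
segments are in $X_\alpha$.
\item[(P2)] $w_s$ maps $\mu$ to $2$, and is constant on no unbounded subset of
$\mu$ in $X_\alpha$.
\item[(P3)] For each $\zeta<\mu$ there is $e\in X_\alpha$ such that, for all
$\iota<\zeta$, we have $w_s(\iota)=1$ if and only if some
$(\iota,u_0,\dots,u_{2k})\in e$ satisfies $u_t\subseteq x_t$ for all $t\leq2k$.
\end{itemize}
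For (P2), note that on any unbounded set from $\N$ the function $h_s$ takes both
of the values $0$ and $1$ of $\mathbb B_s$, by density. For (P3), let $e$ list
the conditions in the regular open sets $h_s(\iota)$ for $\iota<\zeta$; this is
in $\N$ because $h_s\res\zeta$ is. All three statements are $\Delta_0$ in the
objects displayed. By \eqref{match}, they hold of the images under $j$, with
$\alpha'$ in place of $\alpha$.

\medskip\noindent\textbf{Step 3: descending through the forest.}
We choose nodes $s_1,s_2,\dots,s_L$ with root $r$, each a child of the one
before. Once $s_i$ has been chosen, (P1) and Lemma \ref{locate} provide a tame
frame $F_i$ with
\[
j(c_{s_i})\in\N[H_{A_i}],
\]
where $A_i$ is the set of nodes in $F_i$ of block $\alpha'$ and depth $i$.

Let $s_1=\langle r,(l_1,\rho_1,0)\rangle$, where $l_1=0$ and $\rho_1$ is
constantly $\omega$. Since $F_1$ is tame and $r'$ is special, there is
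$K\in\omega$ such that $d(t)\leq K$ for all $t\in A_1$ with root $r'$. Put
$L=K+2$. For $1\leq i<L$, let $l_{i+1}$ be a bound for $F_i$, let $\rho_{i+1}$ be
constantly $L-i-1$, and put $s_{i+1}=s_i{}^\frown(l_{i+1},\rho_{i+1},0)$. These
choices satisfy \eqref{legal}. Let
\[
A=\{r'\}\cup A_1\cup\dots\cup A_L\cup\{(1,l_1),\dots,(L,l_L)\}.
\]
Since $\mu_0$ is frozen, $j$ fixes $c_i$ for every label $i$. Thus
$j(c_i)\in\N[H_A]$ for all $i\in D(s_L)$. By (P2) and (P3), the function
$j(w_{s_L})$ satisfies the hypotheses of Lemma \ref{detect} for the block
$\alpha'$ and the depth $L$. Hence there is a node $s'$ of depth $L$ with
$D(s')\subseteq A$. It must have the form
\[
s'=\langle r',(l_1,\rho'_1,m_1),\dots,(l_L,\rho'_L,m_L)\rangle,
\]
with its initial segment of depth $i$ in $A_i$. As $l_{i+1}$ is a bound for
$F_i$, we have $\rho'_i(l_{i+1})=d(\rho'_i)$. Now \eqref{legal} gives
\[
K\geq d(\rho_1')>d(\rho_2')>\dots>d(\rho'_{K+2})\geq0,
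\]
which is impossible.
\end{proof}

\section{Constructing initial self-embeddings}\label{construct}

The following form of the back-and-forth argument requires Separation for
subclasses of one set only. In it the language may contain an additional unary
predicate. The predicate is then allowed in all formulae and schemes, and is
preserved by $j$.

\begin{lemma}\label{embed}
Let $n\in\omega$, and let $\M$ be a countable model of $\KPI+\Pi_n$-Collection.
Suppose that $b\in M$, that $\gamma$ is a nonstandard ordinal such that
$X=P_\gamma(b)$ exists, and that every subclass of $X$ that is
$\Sigma_{n+1}$-definable with parameters is a set. Then for each $a\in M$ there
is a bounded initial self-embedding $j$ of $\M$ that fixes $a$ and every member
of $b^*$, and satisfies $j[\M]\prec_n\M$.
\end{lemma}

\begin{proof}
Write $P_\alpha$ for $P_\alpha(b)$, and let $W$ be the union of the sets
$P_\alpha^*$ for standard $\alpha$. Then $W$ includes $b^*$, contains the codes
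of all standard formulae, and is closed under pairing. It also contains
$c\cap P_\alpha$ for every $c\in M$ and standard $\alpha$. For nonstandard
$\alpha\leq\gamma$ we have $W\subseteq P_\alpha^*$. Since $\gamma\subseteq X$,
overspill below $\gamma$ holds for $\Sigma_{n+1}$ properties and, on taking
complements, for $\Pi_{n+1}$ properties.

For each length of $\vec x$, fix a $\Sigma_{n+1}$ formula $S(t,z,\vec x)$ such
that $S(\langle\ulcorner\psi\urcorner,w\rangle,z,\vec x)$ is equivalent to
$\psi(z,w,\vec x)$ for all $\Sigma_{n+1}$ formulae $\psi$. The class
$\{t\in X:\exists z\,S(t,z,a)\}$ is a set, so Collection gives a transitive set
$B$ containing a witness $z$ for each of its members. Call a pair of tuples
$(\vec u,\vec v)$ \emph{good} if, for all $\Sigma_{n+1}$ formulae $\psi$ and all
$w\in W$,
\[
\M\models\exists z\,\psi(z,w,\vec u)\quad\Longrightarrow\quad
\M\models(\exists z\in B)\,\psi(z,w,\vec v).
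\]
It is enough to check this for $\psi=S$. In particular $(a,a)$ is good. Let
$(\vec u,\vec v)$ be good.

\medskip\noindent\textbf{Forth.} Let $u'\in M$, and put
$c=\{t\in X:\exists z\,S(t,z,\vec u,u')\}$. For standard $\alpha$, Collection
gives
\[
\exists Z\,(\exists x\in Z)(\forall t\in c\cap P_\alpha)(\exists z\in Z)\,
S(t,z,\vec u,x).
\]
As $c\cap P_\alpha\in W$, goodness and the transitivity of $B$ yield
\[
(\exists x\in B)(\forall t\in c\cap P_\alpha)(\exists z\in B)\,S(t,z,\vec v,x).
\]
By overspill this holds for a nonstandard $\alpha$. If $v'$ is a witness for $x$,
then $(\vec uu',\vec vv')$ is good.

\medskip\noindent\textbf{Back.} Let $v'\in v_i^*$, and put
$c=\{t\in X:\neg(\exists z\in B)\,S(t,z,\vec v,v')\}$. For standard $\alpha$ we
claim that
\[
(\exists x\in u_i)(\forall t\in c\cap P_\alpha)\,\neg\exists z\,S(t,z,\vec u,x).
\]
If not, Collection gives $Z$ such that
$(\forall x\in u_i)(\exists t\in c\cap P_\alpha)(\exists z\in Z)\,S(t,z,\vec u,x)$.
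By goodness the corresponding statement holds of $\vec v$ for some $Z\in B$.
Taking $x=v'$ contradicts the definition of $c$. This proves the claim, and by
overspill it holds for a nonstandard $\alpha$. If $u'$ is a witness for $x$, then
$(\vec uu',\vec vv')$ is good.

\medskip
Start from $(a,a)$ and alternate these steps, so that every element of $M$
appears on the left, and every member of an element on the right appears on the
right. We obtain a map $j$ with transitive range that preserves $\Sigma_{n+1}$
formulae with parameters from $W$, as evaluated in $\M$. So $j$ is an initial
embedding that fixes $a$ and every element of $W$. It preserves both $\Sigma_n$
and $\Pi_n$ formulae, which gives $j[\M]\prec_n\M$. Goodness applied to the
formula $z=x$ shows that the range of $j$ is included in $B^*$.
\end{proof}

In the $\omega$-nonstandard case $X$ can be taken to be finite in $\M$. The
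required Separation then follows from induction, just as bounded
$\Sigma_1$-comprehension follows from $\mathrm I\Sigma_1$ in arithmetic. Theorem
C is the case $n=0$ of the next result, which improves
\cite[Theorem 5.13]{EM} by one level of Foundation.

\begin{theorem}\label{kpi}
Let $\M$ be a countable $\omega$-nonstandard model of
$\KPI+\Pi_n$-Collection${}+\Pi_{n+1}$-Foundation. Let $a,b\in M$, with $b$ finite
in $\M$. Then $\M$ has a bounded initial self-embedding $j$ that fixes $a$ and
every member of $b^*$, and satisfies $j[\M]\prec_n\M$.
\end{theorem}

\begin{proof}
Work in $\M$, where $\Pi_{n+1}$-Foundation provides $\Sigma_{n+1}$-induction on
$\omega$. For finite $x$, the statement $y=\mathcal P(x)$ is equivalent to a
$\Delta_0$ condition: $y$ consists of subsets of $x$, contains $\emptyset$, and
is closed under adjoining a member of $x$. So $\Sigma_1$-induction shows that
finite sets have finite powersets, and then that $P_\gamma(b)$ exists and is
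finite for all $\gamma\in\omega$. Let $X=P_\gamma(b)$ for a nonstandard such
$\gamma$.

Given a $\Sigma_{n+1}$ formula $\phi$, consider the $\Sigma_{n+1}$ statement that
there is an injection of $k$ into $X$ all of whose values satisfy $\phi$. It
holds for $k=0$ and fails for $k=|X|+1$. So for some $k$ it holds for $k$ and
fails for $k+1$. The range of a witnessing injection is $\{x\in X:\phi(x)\}$.
Thus Lemma \ref{embed} applies.
\end{proof}

\begin{theorem}\label{pointwise}
Let $\M$ be a countable nonstandard model of $\ZFm$ and let $b\in M$. The
following are equivalent.
\begin{itemize}
\item[\rm(i)] $P_\alpha(b)$ exists in $\M$ for every standard $\alpha$.
\item[\rm(ii)] Some bounded initial self-embedding of $\M$ fixes $b^*$ pointwise.
\item[\rm(iii)] For all $n\in\omega$ and $a\in M$, there is an embedding $j$ as
in {\rm(ii)} with $j(a)=a$ and $j[\M]\prec_n\M$.
\end{itemize}
If $\M\models\WO+\forall\alpha\,\DC_\alpha$, they are also equivalent to:
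\begin{itemize}
\item[\rm(iv)] Some initial self-embedding of $\M$ other than the identity fixes
$b^*$ pointwise.
\end{itemize}
\end{theorem}

\begin{proof}
Overspill and Lemma \ref{embed} give (i)$\Rightarrow$(iii). The implications
(iii)$\Rightarrow$(ii)$\Rightarrow$(iv) are trivial. Lemma \ref{necessary} gives
(ii)$\Rightarrow$(i) and, under the additional hypothesis, (iv)$\Rightarrow$(i).
\end{proof}

For $b=\emptyset$, condition (i) is equivalent to (II), since all subsets in $\M$
of a member of $\WF(\M)$ lie in $\WF(\M)$. This proves Theorem B(1). For models
of $\WO$ and $b=\emptyset$, the implication (i)$\Rightarrow$(iii) is essentially
\cite[Lemma 3.12 and Corollary 5.6]{EM}.

Question 6.1 of \cite{EM} asks whether the embeddings of \cite[Theorem 5.5]{EM}
can always be made to fix a prescribed $b^*$ pointwise. They cannot. A countable
$\omega$-nonstandard model elementarily equivalent to $H(\aleph_1)$ satisfies the
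hypotheses of that theorem, but by Lemma \ref{frozen}(b) only the identity fixes
$(\omega^\M)^*$ pointwise. Theorem \ref{pointwise} says exactly which $b$ can be
prescribed under the hypotheses of Theorem \ref{EM}.

\begin{corollary}\label{sharp}
Theorem \ref{EM} remains true if $\DC_\kappa$ is assumed only for those $\kappa$
that are cardinalities in $\M$ of members of $\WF(\M)$.
\end{corollary}

\begin{proof}
Theorem \ref{pointwise} gives (II)$\Rightarrow$(III). Small ordinals are frozen,
so Lemma \ref{frozen}(c) gives (III)$\Rightarrow$(I). Assume (I), and suppose
that some $x$ of rank less than a standard $\alpha$ has no powerset. By Lemma
\ref{kappa}, $\kappa(\alpha)$ is a small cardinal. So $\DC_{\kappa(\alpha)}$
holds and injects $\kappa(\alpha)$ into a set of subsets of $x$. That set has
rank at most $\alpha$, a contradiction.
\end{proof}

We turn to the meaning of (I) when no dependent choice is available.

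\begin{theorem}\label{extension}
For a countable nonstandard model $\M$ of $\ZFm+\WO$ the following are
equivalent.
\begin{itemize}
\item[\rm(i)] $\WF(\M)$ is c-bounded in $\M$.
\item[\rm(ii)] Some countable $\K\succ\M$ with $\WF(\K)=\WF(\M)$ has an
automorphism other than the identity.
\item[\rm(iii)] Some $\K\succ\M$ with $\WF(\K)=\WF(\M)$ has an initial
self-embedding other than the identity.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (iii). Assume (iii). By Lemma \ref{frozen}, $\K$ has an
ordinal that is not frozen, and hence is large in $\K$. So for each standard
$\alpha$, the ordinal $\kappa(\alpha)$ exists in $\K$, and by elementarity in
$\M$. Lemma \ref{kappa} gives (i).

Assume (i), and let $\theta$ be a large ordinal of $\M$. Enumerate the functions
in $\M$ whose domain is $[\theta]^n$ for a standard $n\geq1$. Apply Lemma
\ref{partition} to them in turn, obtaining large sets
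$\theta\supseteq X_0\supseteq X_1\supseteq\cdots$. Consider the formal terms
$f(i_1,\dots,i_n)$, where $f$ is one of these functions and $i_1<\dots<i_n$ are
integers. Declare a formula true of finitely many terms if, for some $m$, it
holds in $\M$ under every increasing assignment of members of $X_m^*$ to the
integers involved. The two-valued functions are in our list, so exactly one of
each formula and its negation is declared true. Let $\K$ be the resulting term
model, modulo equality.

Collection and $\WO$ provide, for each existential formula, a function on the
relevant set $[\theta]^n$ that chooses witnesses wherever they exist. Hence the
formulae declared true are those that hold in $\K$, and the constant functions
embed $\M$ elementarily in $\K$. By the choice of the $X_m$, each element of $\K$
either belongs to $\M$ or has rank at least some nonstandard ordinal of $\M$. So
no member of $\WF(\M)$ acquires new elements, and $\WF(\K)=\WF(\M)$. The shift
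$i\mapsto i+1$ induces an automorphism of $\K$. It moves $f(0)$, where
$f(\{\xi\})=\xi$.
\end{proof}

We can now complete the proof of the main theorem. Together with Lemma
\ref{ground}, the following result yields Theorem A.

\begin{theorem}\label{main}
Let $\N$ be a ground, for instance any countable $\omega$-standard nonstandard
model of $\mathrm{ZFC}$. Let $\lambda$ be the cardinality in $\N$ of an infinite
member of $\WF(\N)$. Then $\N$ has countable end-extensions $\M_0\prec\M_1$, with
the same ordinals as $\N$, such that:
\begin{itemize}
\item[\rm(a)] both satisfy $\ZFm+\WO+\DC_\lambda$;
\item[\rm(b)] $\WF(\M_0)=\WF(\M_1)$, and both models satisfy {\rm(I)} but not
{\rm(II)};
\item[\rm(c)] the identity is the only initial self-embedding of $\M_0$;
\item[\rm(d)] $\M_1$ satisfies {\rm(III)}.
\end{itemize}
\end{theorem}

\begin{proof}
Take the models of Section \ref{obstruct}. Part (a) follows from Lemma
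\ref{axioms} and Theorem \ref{elementary}, and (c) is Theorem \ref{rigid}. Lemma
\ref{samewf} gives (b), except for the failure of (II), which follows from (c)
and Theorem \ref{pointwise}.

For (d), let $n\in\omega$ and $a\in M_1$. The structure
$\K=\langle\N[H],M_1\rangle$ satisfies $\ZFm$ in the language with a predicate
for $M_1$. By Lemma \ref{samewf} it contains $V_\gamma$ for a nonstandard
$\gamma$. Lemma \ref{embed}, with $b=\emptyset$, gives a bounded initial
self-embedding $j$ of $\K$ with $j(a)=a$ and $j[\K]\prec_n\K$. Since $j$
preserves the predicate and its complement, $j[M_1]=j[K]\cap M_1$, and this set
is transitive. So $j$ restricts to an initial self-embedding of $\M_1$.
Relativising a $\Sigma_n$ formula to the predicate gives a $\Sigma_n$ formula, so
$j[\M_1]\prec_n\M_1$. Finally, as $j$ is bounded, it omits an ordinal from its
range, and that ordinal belongs to $\M_1$.
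\end{proof}

\section{Questions}

The results above leave the following two questions open.

\begin{question}
In Theorem \ref{extension}(iii), can the embedding always be taken to be proper?
\end{question}
\begin{itemize}
\item For the model $\M_0$ of Theorem \ref{main} it can, since $\M_1$ serves as
$\K$. The general proof produces only an automorphism.
\end{itemize}

\begin{question}
If a countable model of $\ZFm+\WO$ has a proper initial self-embedding, must it
satisfy (III)?
\end{question}
\begin{itemize}
\item By Theorem \ref{pointwise} and Corollary \ref{sharp}, a counterexample
would have no bounded initial self-embedding, and would violate $\DC_\kappa$ for
some small $\kappa$.
\end{itemize}

\end{document}
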